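\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{An elementary existence proof\\ for non linear eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In connection with analytic hypoellipticity, Chanillo, Helffer and Laptev
proved that the family $-\Delta+(P(x)-\lambda)^2$ on $\R^n$ has an eigenvalue
when $n\leq 3$ and $P$ is a homogeneous elliptic polynomial of degree
$m\geq 2n$. We give a short proof, valid whenever $m>n$, which uses no traces,
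no Schatten classes and no pseudo-differential operators. As a complement, a
separate and less elementary argument gives the result for all $n$ and all
$m\geq 2$, as they conjectured.
\end{abstract}

\section{Introduction}

Since the example of Baouendi and Goulaouic \cite{BaGo}, non analytic solutions
of sums of squares of vector fields have often been built from the
eigenfunctions of an auxiliary operator. For the example proposed by Helffer
\cite{He}, the spectral parameter enters quadratically, and it is not evident
that there is any eigenfunction at all. The auxiliary operator belongs to the
family
\begin{equation}
H(\lambda)=-\Delta+(P(x)-\lambda)^2 ,\qquad \lambda\in\C .
\end{equation}
Throughout the paper $P$ is a real homogeneous polynomial on $\R^n$, of degree
$m\geq2$, which is elliptic: $P(x)\neq0$ for $x\neq0$. One looks for a pair
$(\lambda,f)$ such that
\begin{equation}\label{pb}
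H(\lambda)f=0,\qquad \lambda\in\C,\quad f\in\mathcal S(\R^n),\quad f\not\equiv0 .
\end{equation}

For $n=1$, the problem was solved by Pham The Lai and Robert \cite{PhRo} when
$m$ is even, and by Christ \cite{Chr} in general. Chanillo, Helffer and Laptev
\cite{CHL} conjectured that it can always be solved. Their main result is that
this is so for $n\leq3$, $m\geq6$. They also treat the cases $n=2$, $m\geq4$
and $n=1$, $m\geq2$ (Theorems 6.2, 5.2 and 3.1 of the preprint version). They
pass to a $2\times2$ system, place it in a Schatten class by means of the
pseudo-differential calculus, and apply Lidskii's Theorem to its fourth, third
or second power. Each power needs its own trace inequalities. Later work
combines Lidskii's Theorem with semiclassical expansions. In this way Helffer,
Robert and Wang \cite{HRW} obtained all even $n$, and Aboud and Robert
\cite{AbRo} obtained $n=3$ and some classes of polynomials for $n=5,7$. These
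two papers also allow lower order terms in $P$.

Our purpose is to prove the three results of \cite{CHL} by one elementary
argument, which only asks that $m>n$ (see Theorem \ref{main}). If there is no
eigenvalue, then $H(\lambda)^{-1}$ is an entire function. Harnack's inequality,
applied to the determinant of a finite matrix, shows that its order is at most
\begin{equation}
\rho=\frac{n(m+1)}{m}.
\end{equation}
A dilation shows that its matrix elements between Gaussian functions grow at
most linearly on the rays lying outside two sectors of opening $\pi/(m+1)$.
When $m>n$, these sectors are too narrow for a function of order $\rho$ to grow
faster inside them. Thus $H(\lambda)^{-1}$ is affine in $\lambda$, which is
absurd.

The use of the Phragm\'en--Lindel\"of principle for operator pencils goes back
to Keldysh (see \cite{Ma}), and it is the method of \cite{PhRo}, the work
closest to ours. As explained in \cite{Ro}, it was limited to $n=1$ because
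estimates were available on too few rays. What we add is that complex
dilations, in the manner of Aguilar and Combes \cite{AgCo}, supply the missing
rays. The reduction to a finite matrix and the use of Harnack's inequality are
familiar in the theory of resonances (see \cite{Sj2}). We give both in full.

The proof occupies Sections \ref{tools}--\ref{scaling}, the routine regularity
of eigenfunctions being left to the appendix. Section \ref{all} is not needed
for it. There, at the price of using Fredholm determinants and the classical
limit of the heat trace, we remove the condition $m>n$ (see Theorem
\ref{general}). To our knowledge the conjecture was open for general $P$ in odd
dimension $n\geq5$.

\section{The tools}\label{tools}

We write $\|\cdot\|$ for the norm of $L^2=L^2(\R^n)$ and for the operator norm
on $L^2$. Let $\V=\{u\in H^1(\R^n): Pu\in L^2\}$, with its natural Hilbert
norm, and let $\V'$ be its antidual, so that $\V\subset L^2\subset\V'$. We
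regard $H(\lambda)$ as a bounded operator from $\V$ to $\V'$. Its kernel is
contained in $\mathcal S(\R^n)$ (Appendix \ref{reg}). To solve (\ref{pb}), it
is therefore enough to contradict the assumption
\begin{equation}\label{ass}
H(\lambda)\mbox{ is injective on }\V\mbox{ for every }\lambda\in\C .
\end{equation}

\paragraph{Coercivity.}
A bounded operator $T:\V\to\V'$ is called coercive if
$\re\langle Tu,u\rangle\geq c\|u\|_\V^2$ for some $c>0$. It is then invertible
by the Lax--Milgram lemma, and any bound
$\re\langle Tu,u\rangle\geq a\|u\|^2$ with $a>0$ gives $\|T^{-1}\|\leq1/a$. The
inverse of a holomorphic family of invertible operators is holomorphic.

For real $\lambda$, the operator $H(\lambda)$ is coercive. Indeed, the form
$\|\nabla u\|^2+\|(P-\lambda)u\|^2$ vanishes only at $u=0$, it becomes
equivalent to $\|u\|_\V^2$ when $\|u\|^2$ is added, and the embedding
$\V\subset L^2$ is compact because $|P(x)|\geq c|x|^m$.

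\paragraph{Harnack's inequality.}
If $w\geq0$ is harmonic in the disc $|\lambda|<R$, then $w(\lambda)\leq3w(0)$
for $|\lambda|\leq R/2$.

\paragraph{The Phragm\'en--Lindel\"of principle.}
Let an entire function be $O(\exp|\lambda|^\sigma)$. If it is bounded on both
sides of a sector of opening less than $\pi/\sigma$, then it is bounded in that
sector.

\section{Application of Harnack's inequality}\label{harnack}

\begin{lemma}\label{growth}
Assume (\ref{ass}). Then $H(\lambda)$ is invertible for every $\lambda$, and
$\|H(\lambda)^{-1}\|=O(\exp|\lambda|^\sigma)$ for every $\sigma>\rho$.
\end{lemma}

\begin{proof}
Let $R\geq2$. Tile $\R^n$ by cubes of side $1/R$ and keep those which meet
$\{|P|<2R\}$. This set has diameter $O(R^{1/m})$, so we keep $N=O(R^\rho)$
cubes. Let $E$ be the span of their indicator functions and $\Pi$ the
orthogonal projection of $L^2$ onto $E$. On a cube $Q$ which is kept we have
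Poincar\'e's inequality $\pi^2R^2\int_Q|u-\Pi u|^2\leq\int_Q|\nabla u|^2$, and
on the others we have $P^2\geq4R^2$. Hence
\[
4R^2\|u-\Pi u\|^2\leq\langle H(0)u,u\rangle,\qquad u\in\V .
\]
Moreover
\begin{equation}\label{real}
\re(P-\lambda)^2\geq\tfrac12P^2-|\lambda|^2 ,
\end{equation}
so that, for $|\lambda|<R$,
\[
\re\langle(H(\lambda)+2R^2\Pi)u,u\rangle
\geq\tfrac12\langle H(0)u,u\rangle+2R^2\|\Pi u\|^2-R^2\|u\|^2
\geq R^2\|u\|^2 .
\]
Adding these two lower bounds shows that $H(\lambda)+2R^2\Pi$ is coercive. Its
inverse $G(\lambda)$ is holomorphic, with $\|G(\lambda)\|\leq R^{-2}$, and
\[
H(\lambda)G(\lambda)=I-K(\lambda),\qquad K(\lambda)=2R^2\,\Pi\, G(\lambda).
\]
Since $K(\lambda)$ takes values in $E$, the restriction $M(\lambda)$ of
$I-K(\lambda)$ to $E$ is an $N\times N$ matrix. It has norm at most $3$, and it
is injective by (\ref{ass}), hence invertible. The injective operator
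$H(\lambda)$ is then onto, with
\begin{equation}\label{inverse}
H(\lambda)^{-1}=G(\lambda)\left(I+M(\lambda)^{-1}K(\lambda)\right).
\end{equation}

Now consider
\[
w(\lambda)=\log\frac{3^N}{|\det M(\lambda)|},
\]
which is harmonic for $|\lambda|<R$. As $|\det M(\lambda)|$ is the product of
$N$ singular values, each at most $3$, we have $w\geq0$ and
$\|M(\lambda)^{-1}\|\leq e^{w(\lambda)}$. At the origin, $M(0)^{-1}$ is the
restriction of $I+2R^2\Pi H(0)^{-1}$, whose norm is $O(R^2)$. Thus
$w(0)=O(N\log R)$. By Harnack's inequality and (\ref{inverse}),
\[
\|H(\lambda)^{-1}\|\leq R^{-2}\left(1+2e^{3w(0)}\right)\leq\exp(CR^\rho\log R)
\quad\mbox{for }|\lambda|\leq R/2,
\]
with $C$ independent of $R$.
\end{proof}

\section{Application of complex dilations}\label{scaling}

Let $\mathcal G$ be the space of products of a polynomial with $e^{-|x|^2}$.
It is dense in $L^2$. Under the assumption (\ref{ass}), each pair
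$\varphi,\psi\in\mathcal G$ defines an entire function
\[
g(\lambda)=\int\psi\;H(\lambda)^{-1}\varphi\;dx .
\]

\begin{lemma}\label{rays}
Assume (\ref{ass}) and fix $\theta$ with $|\theta|<\frac{\pi}{2(m+1)}$. Then
$g(\lambda)=O(|\lambda|^{2/m})$ as $\lambda\to\infty$ along the two rays
$\pm e^{im\theta}\R_+$.
\end{lemma}

\begin{proof}
Write $u_z(x)=u(zx)$. For $z>0$, the homogeneity of $P$ gives
\[
(H(\pm z^m)u)_z=z^{m-1}\,T(z)u_z,\qquad
T(z)=-z^{-m-1}\Delta+z^{m+1}(P\mp1)^2 ,
\]
and consequently
\begin{equation}\label{dil}
g(\pm z^m)=z^{n+1-m}\int\psi_z\;T(z)^{-1}\varphi_z\;dx .
\end{equation}
For $z=re^{i\theta}$ we have
\begin{equation}\label{cos}
\re\langle T(z)u,u\rangle=\cos((m+1)\theta)
\left(r^{-m-1}\|\nabla u\|^2+r^{m+1}\|(P\mp1)u\|^2\right).
\end{equation}
Since $H(\pm1)$ is coercive, so is $T(z)$ in the sector
$|\arg z|<\frac{\pi}{2(m+1)}$. In this sector $\re z^2>0$, so $\varphi_z$ and
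$\psi_z$ are holomorphic in $z$ with values in $L^2$. Both sides of (\ref{dil})
are thus holomorphic in the sector, and they agree throughout it.

For fixed $\theta$ and $r\geq1$, (\ref{cos}) gives $\|T(z)^{-1}\|=O(r^{m+1})$,
while $\|\varphi_z\|$ and $\|\psi_z\|$ are constant multiples of $r^{-n/2}$.
So (\ref{dil}) is $O(r^2)$.
\end{proof}

Suppose now that $m>n$, which means $\rho<m+1$, and that (\ref{ass}) holds.
Choose $\sigma$ with $\rho<\sigma<m+1$. The rays of Lemma \ref{rays} fill the
plane, except for two sectors around the imaginary axis, each of opening
\[
\pi-2\cdot\frac{m\pi}{2(m+1)}=\frac{\pi}{m+1}<\frac\pi\sigma .
\]
Hence finitely many of these rays cut the plane into sectors of opening less
than $\pi/\sigma$. The entire function $(g(\lambda)-g(0))/\lambda$ is bounded
on them, because $m\geq2$, and it is $O(\exp|\lambda|^\sigma)$ by Lemma
\ref{growth}. By the Phragm\'en--Lindel\"of principle it is bounded, hence
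constant.

So $g$ is affine. Fix $\varphi\neq0$ and let $\psi$ run over the dense set
$\mathcal G$. We get $H(\lambda)^{-1}\varphi=u_0+\lambda u_1$ with
$u_0,u_1\in\V$, that is,
\[
\left(H(0)-2\lambda P+\lambda^2\right)(u_0+\lambda u_1)=\varphi
\quad\mbox{for all }\lambda\in\C .
\]
The coefficient of $\lambda^3$ gives $u_1=0$, and that of $\lambda^2$ then gives
$u_0=0$. This contradicts $\varphi\neq0$, and the following theorem is proved.

\begin{theorem}\label{main}
Let $P$ be a real homogeneous elliptic polynomial on $\R^n$, of degree $m>n$.
Then there are $\lambda\in\C$ and $f\in\mathcal S(\R^n)$, $f\not\equiv0$, with
\[
-\Delta f+(P(x)-\lambda)^2f=0 .
\]
In particular this holds for $n\leq3$, $m\geq6$, for $n=2$, $m\geq4$, and for
$n=1$, $m\geq2$.
\end{theorem}

\begin{remark}
{\rm For $n\geq2$ the polynomial $P$ has constant sign, and after replacing
$(P,\lambda)$ by $(-P,-\lambda)$ if necessary we may suppose $P\geq0$. If
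$\lambda=a+ib$ with $a<0$ and $b\neq0$, then
$|\im\langle H(\lambda)u,u\rangle|\geq2|ab|\,\|u\|^2$, so $g$ is also bounded
on the non real rays of the open left half plane. The two exceptional sectors
are halved, and the same proof works for $2m>n$. This covers all $m\geq2$ when
$n\leq3$.}
\end{remark}

\section{A complement: arbitrary dimension}\label{all}

For large $n$ the two sectors are too wide, and we use Harnack's inequality in
another way. If determinants have no zeros, the limit of their normalized
logarithms is analytic; we compute such a limit on the real axis and find a
singularity. This is the principle of Yang and Lee \cite{YaLe}. Related
arguments were used by Sj\"ostrand \cite{Sj1} for resonances, and by Robert
\cite[Section 4]{Ro} for $H(\lambda)+\eta^2$ with $\eta$ large.

We quote two standard facts. First, for trace class $A$ the determinant
$\det(I-A)$ is holomorphic in $A$, vanishes exactly when $1$ is an eigenvalue
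of $A$, and has modulus at most $\exp\|A\|_{\mathcal C_1}$
\cite[Chapter 3]{Si1}. Second, for real $\lambda$ and $t>0$, the operator
$H_h(\lambda)=-h^2\Delta+(P-\lambda)^2$ and the function $F(s)=e^{-ts}$ satisfy
the Golden--Thompson--Symanzik inequality
\begin{equation}\label{GT}
(2\pi h)^n\Tr F(H_h(\lambda))\leq\iint F\left(|\xi|^2+(P(x)-\lambda)^2\right)dx\,d\xi ,
\end{equation}
and the left side tends to the right side as $h\to0$
\cite[Sections 9 and 10]{Si2}. By dominated convergence, the inequality and the
limit extend to any Laplace transform $F$ of a positive function for which the
right side is finite. We take
\[
F(s)=-\log\left(1-(1+s)^{-n}\right)=\sum_{j\geq1}\frac1j(1+s)^{-jn},
\]
and call $\Phi(\lambda)$ the right side of (\ref{GT}). It is finite, because
$F$ has only a logarithmic singularity at $0$, $F(s)=O(s^{-n})$ at infinity,
and $\{|\xi|^2+P^2\leq s\}$ has volume $Cs^{\rho/2}$ with $\rho/2<n$.

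\begin{lemma}\label{analytic}
If (\ref{ass}) holds, then $\Phi$ is real analytic near $0$.
\end{lemma}

\begin{proof}
By a real dilation, $H_h(\lambda)$ is injective for all $h>0$ and all
$\lambda$. For $|\lambda|^2<1/2$, (\ref{real}) gives
$\re(1+H_h(\lambda))\geq\frac12(1+H_h(0))$ in the sense of forms. Hence
\[
S_h(\lambda):=(1+H_h(\lambda))^{-1}=S_h(0)^{1/2}B_h(\lambda)S_h(0)^{1/2},
\]
with $B_h$ holomorphic and $\|B_h\|\leq2$. By H\"older's inequality for
Schatten norms and (\ref{GT}),
\[
\|S_h(\lambda)^n\|_{\mathcal C_1}\leq2^n\Tr S_h(0)^n\leq2^n(2\pi h)^{-n}\Phi(0).
\]
The holomorphic function $d_h(\lambda)=\det(I-S_h(\lambda)^n)$ can vanish only
if $H_h(\lambda)$ has an eigenvalue $\omega-1$ with $\omega^n=1$. Injectivity
excludes $\omega=1$. The bound $\re H_h(\lambda)\geq-|\lambda|^2$ excludes the
other roots of unity in a disc $|\lambda|<\delta$ independent of $h$. In this
disc the functions
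\[
w_h=2^n\Phi(0)-(2\pi h)^n\log|d_h|
\]
are therefore harmonic and non negative. For real $\lambda$ we have
$-\log d_h(\lambda)=\Tr F(H_h(\lambda))$, so
$w_h(\lambda)\to2^n\Phi(0)+\Phi(\lambda)$ as $h\to0$. By Harnack's inequality
the $w_h$ are uniformly bounded for $|\lambda|<\delta/2$, and a subsequence
converges there to a harmonic function. Its restriction to the real axis is
analytic.
\end{proof}

\begin{lemma}\label{singular}
If $P\geq0$, then $\Phi$ is not real analytic near $0$.
\end{lemma}

\begin{proof}
We work modulo functions analytic at $\lambda=0$. By (\ref{real}), the integral
over the complement of $\{P<1,\ |\xi|<1\}$ is holomorphic for $|\lambda|<1/2$.
In what remains we may replace $F(s)$ by $-\log s$, since $F(s)+\log s$ is
analytic near $[0,2]$. The volume of $\{P<p\}$ is proportional to $p^{n/m}$, so
we are left with a non zero multiple of
\[
\int_0^1J(p-\lambda)\,p^{\frac nm-1}dp,\qquad
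J(s)=\int_0^1\log(r^2+s^2)\,r^{n-1}dr .
\]
Integration by parts gives
$nJ(s)=\log(1+s^2)-2\int_0^1r^{n+1}(r^2+s^2)^{-1}dr$. The remainder of
$r^{n+1}$ on division by $r^2+s^2$ is $\pm s^{n+1}$ for odd $n$ and $\pm s^nr$
for even $n$. Also
\[
\int_0^1\frac{dr}{r^2+s^2}=\frac{\pi}{2|s|}-\frac{\arctan s}{s},\qquad
\int_0^1\frac{r\,dr}{r^2+s^2}=\frac12\log(1+s^2)-\log|s| .
\]
Up to a non zero factor and a function analytic on $\R$, we may thus replace
$J(s)$ by $|s|^n$ for odd $n$, and by $s^n\log|s|$ for even $n$.

For odd $n$, the derivative of order $n+1$ of
$\int_0^1|p-\lambda|^np^{\frac nm-1}dp$ is zero for $\lambda<0$ and equals
$2\,n!\,\lambda^{\frac nm-1}$ for $0<\lambda<1$. For even $n$ and $\lambda<0$,
the derivative of order $2n$ of
$\int_0^1(p-\lambda)^n\log(p-\lambda)\,p^{\frac nm-1}dp$ is a non zero multiple
of $\int_0^1(p-\lambda)^{-n}p^{\frac nm-1}dp$, which tends to infinity as
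$\lambda\uparrow0$. Neither function is analytic at $0$.
\end{proof}

For $n\geq2$ we may suppose $P\geq0$, and the two lemmas rule out (\ref{ass}).
The case $n=1$ is contained in Theorem \ref{main}. We arrive at

\begin{theorem}\label{general}
The problem (\ref{pb}) has a solution for every $n\geq1$ and every real
homogeneous elliptic polynomial $P$ on $\R^n$ of degree $m\geq2$.
\end{theorem}

\section{Application to sums of squares}

We end with the usual consequence, obtained by the construction used in
\cite[Section 7]{CHL}. For the elliptic polynomials treated there, Theorem
\ref{main} is all that is needed.

\begin{proposition}
For $P$ as in Theorem \ref{general}, the operator
$-\Delta_x+(P(x)D_t-D_y)^2$ is not analytic hypoelliptic at the origin of
$\R^{n+2}$.
\end{proposition}

\begin{proof}
Let $(\lambda,f)$ solve (\ref{pb}). The function
\[
u(x,y,t)=\int_0^\infty\exp\left(is^{m+1}t+is\lambda y-s\right)f(sx)\,ds
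\]
is smooth for $|\lambda y|<1$, and the operator annihilates the integrand. By
elliptic regularity $f$ is real analytic, so $\partial^\alpha f(0)\neq0$ for
some $\alpha$. Then
\[
|\partial_x^\alpha\partial_t^ku(0)|=|\partial^\alpha f(0)|\;\big((m+1)k+|\alpha|\big)!\;,
\]
which is not $O(C^kk!)$ for any $C$. So $u$ is not analytic at the origin.
\end{proof}

\appendix
\section{Regularity of the eigenfunctions}\label{reg}

Let $f\in\V$ satisfy $\Delta f=Wf$, where $W=(P-\lambda)^2$. We recall, by
Agmon's argument, why $f\in\mathcal S(\R^n)$. The weight
$\chi=\exp\min(|x|,j)$ is bounded and $|\nabla\chi|\leq\chi$. Testing the
equation against $\chi^2f\in\V$ gives
\[
\|\nabla(\chi f)\|^2+\int(\re W)\,\chi^2|f|^2dx=\|f\nabla\chi\|^2\leq\|\chi f\|^2 .
\]
Since $\re W\geq2$ outside a ball, $\|\chi f\|$ stays bounded as $j\to\infty$.
Thus $e^{|x|}f\in L^2$. We now apply the interior estimate
\[
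\|v\|_{H^{k+2}(B(x,1))}\leq C_k\left(\|\Delta v\|_{H^k(B(x,2))}+\|v\|_{L^2(B(x,2))}\right)
\]
to $v=f$. As $W$ is a polynomial, induction on $k$ shows that each norm
$\|f\|_{H^k(B(x,1))}$ decreases faster than any power of $|x|$. The Sobolev
embedding then gives $f\in\mathcal S(\R^n)$.

\begin{thebibliography}{99}

\bibitem{AbRo} F.~Aboud and D.~Robert.
Asymptotic expansion for nonlinear eigenvalue problems.
J. Math. Pures Appl. 93 (2010); arXiv:0903.0919.

\bibitem{AgCo} J.~Aguilar and J.-M.~Combes.
A class of analytic perturbations for one-body Schr\"odinger Hamiltonians.
Comm. Math. Phys. 22 (1971), 269--279.

\bibitem{BaGo} M.~S.~Baouendi and C.~Goulaouic.
Nonanalytic-hypoellipticity for some degenerate elliptic operators.
Bull. Amer. Math. Soc. 78 (1972), 483--486.

\bibitem{CHL} S.~Chanillo, B.~Helffer and A.~Laptev.
Non linear eigenvalues and analytic hypoellipticity.
J. Funct. Anal. 209 (2004); arXiv:math/0211308.

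\bibitem{Chr} M.~Christ.
Some non-analytic-hypoelliptic sums of squares of vector fields.
Bull. Amer. Math. Soc. 26 (1992), 137--140.

\bibitem{He} B.~Helffer.
Conditions n\'ecessaires d'hypoanalyticit\'e pour des op\'erateurs invariants
\`a gauche homog\`enes sur un groupe nilpotent gradu\'e.
J. Differential Equations 44 (1982), 460--481.

\bibitem{HRW} B.~Helffer, D.~Robert and X.~P.~Wang.
Semiclassical analysis of a nonlinear eigenvalue problem and non analytic
hypoellipticity. St. Petersburg Math. J. 16 (2005); arXiv:math/0304201.

\bibitem{Ma} A.~S.~Markus.
Introduction to the spectral theory of polynomial operator pencils.
Transl. Math. Monographs 71, Amer. Math. Soc., 1988.

\bibitem{PhRo} Pham The Lai and D.~Robert.
Sur un probl\`eme aux valeurs propres non lin\'eaire.
Israel J. Math. 36 (1980), 169--186.

\bibitem{Ro} D.~Robert.
Non linear eigenvalue problems. arXiv:math-ph/0412015 (2004).

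\bibitem{Si1} B.~Simon.
Trace ideals and their applications. Cambridge University Press, 1979.

\bibitem{Si2} B.~Simon.
Functional integration and quantum physics. Academic Press, 1979.

\bibitem{Sj1} J.~Sj\"ostrand.
A trace formula for resonances and application to semi-classical
Schr\"odinger operators. S\'eminaire \'Equations aux d\'eriv\'ees partielles,
\'Ecole Polytechnique, 1996--1997, Expos\'e 2.

\bibitem{Sj2} J.~Sj\"ostrand.
Resonances for bottles and trace formulae. Math. Nachr. 221 (2001), 95--149.

\bibitem{YaLe} C.~N.~Yang and T.~D.~Lee.
Statistical theory of equations of state and phase transitions.~I.
Phys. Rev. 87 (1952), 404--409.

\end{thebibliography}
\end{document}
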